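\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\calL}{\mathscr L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\SMR}{\mathcal{SMR}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dom}{\mathscr O}
\newcommand{\nnn}{|\!|\!|}

\begin{document}

\title[Critical spaces: the full range of weights]{Parabolic stochastic evolution equations in critical spaces: the full range of weights}
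\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agresti and Veraar proved local well-posedness of quasilinear stochastic evolution equations in critical spaces for the time weights $t^\kappa$ with $\kappa\in[0,\frac p2-1)$. The initial data then lie in interpolation spaces of order $\mu>\frac12$. We extend their theorem to the whole deterministic range $\kappa\in[0,p-1)$. For this the noise coefficient must also satisfy a critical estimate in a second space, of order $\nu$. We determine exactly which orders suffice: $\nu<\mu$, and also $\nu=\mu$ if $p=2$. In particular, the original range cannot be enlarged under the original hypotheses.

A trace theorem for It\^o processes removes the UMD assumption and the time regularity assumed of the linearized problem. As applications we settle two questions on thresholds for the smoothness of the data. For the stochastic Allen--Cahn equation the threshold is $-\frac12$ rather than $-\frac13$, and for the stochastic Cahn--Hilliard equation the value $-\frac23$ is optimal.
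\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local well-posedness of
\begin{equation}\label{eq:QSEE}
du+A(u)u\,dt=F(u)\,dt+(B(u)u+G(u))\,dW,\qquad u(0)=u_0 .
\end{equation}
Here $X_1\hookrightarrow X_0$ are Banach spaces, $X_\theta=[X_0,X_1]_\theta$, and $W$ is a cylindrical Brownian motion in a Hilbert space $H$. The drift takes values in $X_0$ and the noise coefficient in $\gamma(H,X_{1/2})$. Agresti and Veraar \cite[Theorems 4.5 and 4.7]{AV} solved \eqref{eq:QSEE} for critical $F$ and $G$, assuming stochastic maximal regularity for the pair $(A(u_0),B(u_0))$. Their solutions have paths in
\[
L^p(t^\kappa dt;X_1)\cap C(Z),\qquad Z:=(X_0,X_1)_{\mu,p},\qquad \mu:=1-\frac{1+\kappa}p ,
\]
and $Z$ is the space of initial data. Larger values of $\kappa$ allow rougher data.

\subsection{The range of weights}
The deterministic theory of Pr\"uss, Simonett and Wilke \cite{PSW} allows every $\kappa\in[0,p-1)$, which is the whole range in which functions in $W^{1,p}(t^\kappa dt;X_0)$ have a trace at zero. The stochastic theory requires $\kappa<\frac p2-1$, that is $\mu>\frac12$, apart from the Hilbert space case $p=2$, $\kappa=0$. The same restriction is present in the survey \cite{AVsurvey} and in recent work such as \cite{AGV}. Its origin is that otherwise a function in $L^p(t^\kappa dt)$ need not be square integrable near zero.

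One may try to reach rougher data by lowering $X_0$ and $X_1$, but eventually $F$ ceases to be defined or critical. This leads to lower bounds on the smoothness of critical data: $-\frac13$ for Allen--Cahn and $-\frac23$ for Cahn--Hilliard equations \cite[Remark 7.5 and Example 7.11]{AV}, and $-\frac12$ for the Navier--Stokes equations \cite{AVNS}. In each case optimality was left open.

We keep the couple $(X_0,X_1)$ and measure the noise in two norms. The usual one controls regularity. A weaker one, with a weight dictated by parabolic scaling, controls the stochastic integral near $t=0$.

\subsection{Illustration}
We first state the result for the semilinear equation
\begin{equation}\label{eq:SEE}
du+Au\,dt=F(u)\,dt+G(u)\,dW,\qquad u(0)=u_0 .
\end{equation}
Let $\theta\in(\mu,1]$ and let $Y$ be a Banach space. We say that $N:X_1\to Y$ has \emph{order $\theta$ in $Y$} if there are $\rho\ge0$ and $\beta\in(\mu,\theta)$ such that
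\[
\|N(x)-N(y)\|_Y\lesssim(1+\|x\|_{X_\beta}^\rho+\|y\|_{X_\beta}^\rho)\|x-y\|_{X_\beta},\qquad \rho(\beta-\mu)+\beta\le\theta .
\]
For $\theta=1$ the last inequality is the (sub)criticality condition of \cite{PSW,AV}.

\begin{theorem}\label{t:intro}
Let $X_0,X_1$ have martingale type $2$ and let $p\in[2,\infty)$; if $p=2$, let them be Hilbert spaces. Suppose that $-A$ generates an analytic semigroup on $X_0$, that $\mathsf D(A)=X_1$, and that $A$ has unweighted stochastic maximal $L^p$-regularity. Let
\[
\kappa\in[0,p-1),\qquad \nu\in(0,\tfrac12],\qquad \nu+\tfrac12>\mu .
\]
Assume that $F$ has order $1$ in $X_0$, and that $G$ has order $1$ in $\gamma(H,X_{1/2})$ and order $\nu+\frac12$ in $\gamma(H,X_\nu)$.
\begin{enumerate}[\rm(1)]
\item If $\nu<\mu$, or if $\nu=\mu$ and $p=2$, then \eqref{eq:SEE} is locally well-posed, in the sense of Theorem \ref{t:main}, for every $u_0\in L^0_{\F_0}(\Omega;Z)$.
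\item For all other values of $(p,\kappa,\nu)$ there are Hilbert spaces $X_0,X_1$, maps $A,F,G$ as above and $u_0\in Z$ such that \eqref{eq:SEE} has no solution with positive lifetime.
\end{enumerate}
\end{theorem}

Every $\kappa\in[0,p-1)$ is covered by (1) for suitable $\nu$. For $\nu=\frac12$ the two conditions on $G$ coincide and reduce to the one in \cite{AV}, and (2) shows that the range of weights in \cite{AV} is then sharp. So the extension to all weights without a further hypothesis is false.

Our main result, Theorem \ref{t:main}, is more general. It allows:
\begin{itemize}
\item all $\kappa\in[0,p-1)$, including $\kappa\in(0,1)$ when $p=2$;
\item quasilinear and fully nonlinear equations, with coefficients that are only measurable in $(t,\omega)$ and with no smallness of $B$;
\item spaces that need not be UMD;
\item a linear part for which no regularity in time is assumed.
\end{itemize}
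The last two items concern general couples. In the usual $L^q$-scales the time regularity is automatic by \cite[Proposition 3.8]{AV}. As in \cite{AV}, maximal regularity for the chosen weight is a hypothesis of the general theorem. We deduce it from the classical notion for semigroup generators (Theorem \ref{t:semigroup}) and for pairs $(A,B)$ that are parabolic on two levels of a scale (Theorem \ref{t:twolevel}).

\subsection{Related work}
The framework and the solution concepts are those of \cite{AV}, and the stochastic maximal regularity estimates behind the examples go back to \cite{NVW12}. The proof of Theorem \ref{t:semigroup} adapts the comparison of weighted and unweighted solutions in \cite{PS,AVstab}. That the deterministic critical theory needs no UMD assumption is shown in \cite[Chapter 18]{HNVW}.

Auxiliary time-weighted norms are classical for rough data \cite{Kato}. For mild solutions of semilinear stochastic equations in Hilbert spaces, singular data are treated in \cite{AJK}, which also contains counterexamples, and in \cite{NT}. Drifts with values in several spaces of a scale appear in the variational setting in \cite{BGV} and for deterministic equations in \cite{TV}.

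Trace estimates for stochastic convolutions are proved in \cite{NVW12,ALV}, and the preprints \cite{P1,P2} obtain time regularity from spatial regularity for semigroup generators. Our trace theorem involves no operator. It rests on Lemma \ref{l:mart}, a probabilistic variant of Jawerth's embedding \cite{Jaw}; see \cite{OV} for related Besov estimates.

\subsubsection*{Overview}
Section \ref{s:prel} contains the trace and Hardy estimates, Section \ref{s:SMR} the linear theory, and Section \ref{s:local} the main results and their sharpness. Section \ref{s:appl} gives applications.

\subsubsection*{Notation}
We write $L^p_\kappa(I;X)=L^p(I,t^\kappa dt;X)$. The norms of $X_\theta$ and of $\gamma(H,X_\theta)$ are both denoted by $\|\cdot\|_\theta$. For a path space $\mathcal X$, possibly over a random interval, $\|u\|_{p,\mathcal X}:=(\E\|u\|^p_{\mathcal X})^{1/p}$. Progressive means strongly progressively measurable. Integrands given on $[0,\tau]$ are extended by zero.

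\section{Preliminaries}\label{s:prel}

\subsection{Spaces and parameters}
We fix $T\in(0,\infty)$, a separable Hilbert space $H$ and a filtered probability space satisfying the usual conditions. The following is in force throughout.

\begin{assumption}
The spaces $X_0,X_1$ have martingale type $2$ and $X_1\hookrightarrow X_0$ densely. Moreover $p\in[2,\infty)$ and $\kappa\in[0,p-1)$. If $p=2$, then $X_0,X_1$ are Hilbert spaces. We put $a=\frac{1+\kappa}p$, $\mu=1-a$ and $Z=(X_0,X_1)_{\mu,p}$.
\end{assumption}

UMD spaces with type $2$ have martingale type $2$, and this property passes to each $X_\theta$. Thus for $r\in[2,\infty)$ and progressive $g$ we have (see \cite[Theorem 4.7]{NVW15})
\begin{equation}\label{eq:BDG}
\E\sup_t\Big\|\int_0^tg\,dW\Big\|_\theta^r\lesssim\E\Big(\int_0^\infty\|g\|_\theta^2\,dt\Big)^{r/2}.
\end{equation}

Let $K(h,x)=\inf\{\|x_0\|_0+h\|x_1\|_1:x=x_0+x_1\}$, so that $\|x\|_Z^p=\int_0^\infty(h^{-\mu}K(h,x))^p\frac{dh}h$. By \cite[Theorem 4.7.1]{BL},
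\begin{equation}\label{eq:K}
K(h,x)\lesssim h^\theta\|x\|_\theta,\qquad K(h,x)\lesssim h^\mu\|x\|_Z,\qquad
\|x\|_\theta\lesssim\int_0^\infty h^{-\theta}K(h,x)\frac{dh}h ,
\end{equation}
the last one for $\theta\in(0,1)$. Consequently
\begin{equation}\label{eq:interp}
\|x\|_\beta\lesssim\|x\|_Z^{1-\vartheta}\|x\|_\theta^{\vartheta},\qquad \vartheta=\frac{\beta-\mu}{\theta-\mu},\quad \mu<\beta\le\theta\le1 .
\end{equation}
The dilation $\psi\mapsto\psi(r\,\cdot)$ multiplies the norm of $L^p_\kappa(\R_+)$ by $r^{-a}$. Hence, for $k,\psi\ge0$ and $j\in\{1,2\}$, Minkowski's inequality gives
\begin{equation}\label{eq:Hardy}
\Big\|t\mapsto\Big(\int_0^\infty k(r)\psi(rt)^j\,dr\Big)^{1/j}\Big\|_{L^p_\kappa}\le\Big(\int_0^\infty k(r)r^{-ja}\,dr\Big)^{1/j}\|\psi\|_{L^p_\kappa}.
\end{equation}

\begin{definition}
A number $\delta\in[0,\frac12)$ is \emph{admissible} if $0<a-\delta<\frac12$, or if $p=2$ and $a-\delta=\frac12$.
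\end{definition}

Admissible numbers exist for every $\kappa\in[0,p-1)$. The number $0$ is admissible exactly for the pairs $(p,\kappa)$ allowed in \cite{AV}. Given an admissible $\delta$ and $t\in(0,T]$, we set
\begin{gather*}
|x|_t=\max\{\|x\|_1,\,t^{-\delta}\|x\|_{1-\delta}\},\qquad
[g]_t=\max\{\|g\|_{1/2},\,t^{-\delta}\|g\|_{1/2-\delta}\},\\
[f,g]_t=\|f\|_0+[g]_t .
\end{gather*}
The path spaces $\cE_\tau$ for solutions and $\cD_\tau$ for data are defined by the norms
\[
\|u\|_{\cE_\tau}=\big\||u(t)|_t\big\|_{L^p_\kappa(0,\tau)},\qquad
\|(f,g)\|_{\cD_\tau}=\big\|[f(t),g(t)]_t\big\|_{L^p_\kappa(0,\tau)},
\]
and $\cC_\tau=C([0,\tau];Z)$. By interpolation,
\begin{equation}\label{eq:gtheta}
\|g\|_{1/2-\theta}\lesssim t^\theta[g]_t,\qquad \theta\in[0,\delta].
\end{equation}
By H\"older's inequality and admissibility,
\begin{equation}\label{eq:Dembed}
\cD_T\hookrightarrow L^1(0,T;X_0)\times L^2(0,T;\gamma(H,X_{1/2-\delta})).
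\end{equation}

\subsection{The oscillation of stochastic integrals}

\begin{lemma}\label{l:mart}
Let $p>2$ and let $g\in L^p(\Omega;L^p_\kappa(\R_+;\gamma(H,X_{1/2})))$ be progressive. For $h>0$ put
\[
\mathsf m(h)=\sup\Big\{\Big\|\int_s^tg\,dW\Big\|_{1/2}:h\le s\le t\le s+h\Big\}.
\]
Then $\E\int_0^\infty h^{\kappa-p/2}\,\mathsf m(h)^p\,dh\lesssim\E\int_0^\infty\|g(t)\|_{1/2}^p\,t^\kappa dt$.
\end{lemma}

\begin{proof}
Fix $h$ and let $I_i=[ih,(i+1)h]$ for $i\ge1$. The processes
\[
U_t=\sum_{i\ge1}\sup_{s\in I_i}\Big\|\int_{ih}^s\one_{[0,t]}g\,dW\Big\|_{1/2}^{2p},\qquad
V_t=\sum_{i\ge1}\Big(\int_{I_i}\one_{[0,t]}\|g\|_{1/2}^2\,ds\Big)^p
\]
are continuous, adapted and increasing. By \eqref{eq:BDG}, $\E U_\tau\lesssim\E V_\tau$ for all bounded stopping times $\tau$. Lenglart's inequality \cite[Proposition IV.4.7]{RY} gives
\[
\E\,\mathsf m(h)^p\le3^p\,\E U_\infty^{1/2}\lesssim\E V_\infty^{1/2}.
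\]
Let $\Phi(t)=t^{2\kappa/p}\|g(t)\|_{1/2}^2$. The map $\Psi\mapsto(\int_{I_i}\Psi)_i$ has norm at most $1$ from $L^1$ to $\ell^p$, and at most $h^{1-1/p}$ from $L^p$ to $\ell^p$. Since $t\ge h$ on each $I_i$, we get
\[
h^\kappa V_\infty^{1/2}\le K(h^{1-1/p},\Phi;L^1,L^p)^{p/2}.
\]
Put $\theta=\frac{p-2}{p-1}\in(0,1)$. Substituting $s=h^{1-1/p}$ and using $(L^1,L^p)_{\theta,p/2}=L^{p/2}$, we find
\[
\int_0^\infty h^{\kappa-p/2}V_\infty^{1/2}\,dh\lesssim\int_0^\infty\big(s^{-\theta}K(s,\Phi;L^1,L^p)\big)^{p/2}\frac{ds}s\lesssim\|\Phi\|_{L^{p/2}}^{p/2}.
\]
Taking expectations finishes the proof.
\end{proof}

\subsection{Trace and Hardy estimates for It\^o processes}
From now on all stopping times take values in $[0,T]$.

\begin{proposition}[Trace estimate]\label{p:trace}
Let $\delta$ be admissible and let $\tau$ be a stopping time. Let $u_0\in L^p_{\F_0}(\Omega;Z)$ and let $(f,g)\in L^p(\Omega;\cD_\tau)$ be progressive. Suppose that $u=u_0+\int_0^\cdot f\,ds+\int_0^\cdot g\,dW$ belongs to $L^p(\Omega;L^p_\kappa(0,\tau;X_1))$. Then $u\in\cC_\tau$ a.s.\ and
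\[
\|u\|_{p,\cC_\tau}\lesssim\|u_0\|_{p,Z}+\|u\|_{p,L^p_\kappa(0,\tau;X_1)}+\|(f,g)\|_{p,\cD_\tau},
\]
with a constant independent of $\tau$.
\end{proposition}

\begin{proof}
\emph{Step 1: The case $p>2$.} Let $\nu=\frac12-\delta$, $M=\int_0^\cdot g\,dW$ and $\psi=\one_{[0,\tau]}(\|u\|_1+\|f\|_0)$. With $\mathsf m$ as in Lemma \ref{l:mart}, put
\[
R(h)=K(h,u_0)+\int_0^{2h}\psi\,ds+h^\nu\sup_{s\le2h}\|M(s)\|_\nu+h^{1/2}\mathsf m(h).
\]
We claim that for all $t\in[0,\tau]$ and $h>0$,
\begin{equation}\label{eq:Ku}
K(h,u(t))\lesssim R(h)+\one_{\{h\le t/2\}}\int_{t-h}^t\psi\,ds .
\end{equation}
For $h>t/2$ this follows from the formula for $u$ and \eqref{eq:K}. For $h\le t/2$ and $s\in(t-h,t)$, write $u(t)=u(s)+\int_s^tf+(M(t)-M(s))$. As $s\ge h$, this gives
\[
K(h,u(t))\lesssim h\|u(s)\|_1+\int_{t-h}^t\|f\|_0\,dr+h^{1/2}\mathsf m(h).
\]
Averaging over $s$ proves \eqref{eq:Ku}.

Next, note that $h^{-\mu p-1}=h^{\kappa-p}$. By \eqref{eq:BDG},
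\[
\E\Big(h^{\nu-1}\sup_{s\le2h}\|M(s)\|_\nu\Big)^p\lesssim\E\Big(\int_0^2r^{2\delta}[g(rh)]_{rh}^2\,dr\Big)^{p/2}.
\]
We apply \eqref{eq:Hardy} to the second term of $R$, using $a<1$, and to the third, using $a-\delta<\frac12$. Lemma \ref{l:mart} handles the fourth. The result is
\begin{equation}\label{eq:R}
\E\int_0^\infty(h^{-\mu}R(h))^p\frac{dh}h\lesssim\|u_0\|_{p,Z}^p+\|\psi\|^p_{p,L^p_\kappa}+\|(f,g)\|_{p,\cD_\tau}^p .
\end{equation}
In the last term of \eqref{eq:Ku} we have $h^{\kappa/p}\le s^{\kappa/p}$. The classical Hardy inequality therefore gives, for $\varepsilon\in(0,\infty]$ and $t\le\tau$,
\[
\int_0^\varepsilon(h^{-\mu}K(h,u(t)))^p\frac{dh}h\lesssim\int_0^\varepsilon(h^{-\mu}R(h))^p\frac{dh}h+\int_{(t-\varepsilon)^+}^t\psi(s)^ps^\kappa ds .
\]
With $\varepsilon=\infty$, this and \eqref{eq:R} prove the estimate. As $\varepsilon\downarrow0$, the right-hand side tends to zero a.s., uniformly in $t$. Since $\int_\varepsilon^\infty(h^{-\mu}K(h,x))^p\frac{dh}h\lesssim_\varepsilon\|x\|_0^p$ and $u$ is continuous in $X_0$, it is continuous in $Z$.

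\emph{Step 2: The case $p=2$.} There is a positive invertible self-adjoint operator $\Lambda$ on $X_0$ with domain $X_1$. Then $X_\theta=(X_0,X_1)_{\theta,2}=\mathsf D(\Lambda^\theta)$, and $Z=X_\mu$ with $\mu=\frac{1-\kappa}2$. Let $\tilde f=\one_{[0,\tau]}(f+\Lambda u)$. On $[0,\tau]$,
\[
u(t)=e^{-t\Lambda}u_0+\int_0^te^{-(t-s)\Lambda}\tilde f(s)\,ds+\int_0^te^{-(t-s)\Lambda}g(s)\,dW(s).
\]
By the spectral theorem and Cauchy--Schwarz, the second term has $X_\mu$-norm $\lesssim\|\tilde f\|_{L^2_\kappa(X_0)}$, because
\[
\int_0^t\lambda^{1-\kappa}e^{-2(t-s)\lambda}s^{-\kappa}ds\le2\int_0^\infty e^{-2r}r^{-\kappa}dr\qquad(t,\lambda>0).
\]
It is continuous in $X_\mu$ by density. Since $\frac\kappa2\le\delta$, \eqref{eq:gtheta} gives $\|g\|_\mu\lesssim t^{\kappa/2}[g]_t$. The third term is thus covered by the maximal inequality for contraction semigroups on the Hilbert space $X_\mu$, see \cite{HS}.
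\end{proof}

We say that $du=f\,dt+g\,dW$ \emph{on $(0,\tau]$} if, for every $s>0$, a.s.\ for all $t\in[s,\tau]$,
\[
u(t)=u(s)+\int_s^tf\,dr+\int_s^tg\,dW .
\]
This requires no integrability of $g$ at zero. The next result needs no bound for $g$ in a weaker norm, which will give uniqueness in the solution class of \cite{AV}.

\begin{proposition}[Hardy estimate]\label{p:hardy}
Let $0\le\theta<\min\{a,\frac12\}$. Let $u,f,g$ be progressive with $u\in\cC_\tau$ a.s.\ and $du=f\,dt+g\,dW$ on $(0,\tau]$. Then
\[
\|t^{-\theta}u\|_{p,L^p_\kappa(0,\tau;X_{1-\theta})}\lesssim\|u\|_{p,\cC_\tau}+\big\|\|u\|_1+\|f\|_0+\|g\|_{1/2}\big\|_{p,L^p_\kappa(0,\tau)} .
\]
\end{proposition}

\begin{proof}
We may assume $\theta>0$. Let $\psi=\one_{[0,\tau]}(\|u\|_1+\|f\|_0+\|g\|_{1/2})$. By \eqref{eq:K},
\[
t^{-\theta}\|u(t)\|_{1-\theta}\lesssim\int_0^\infty\Big(\frac ht\Big)^\theta\,\frac{K(h,u(t))}h\,\frac{dh}h .
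\]
The range $h\le t$ contributes at most $C\|u(t)\|_1$. The range $h>\tau/2$ contributes at most $Ct^{-\theta}\tau^{\theta-a}\|u\|_{\cC_\tau}$, whose norm in $L^p_\kappa(0,\tau)$ is $C'\|u\|_{\cC_\tau}$.

For $t<h\le\tau/2$, write $u(t)=u(s)-\int_t^sf\,dr-\int_t^sg\,dW$ and average over $s\in(h,2h)$. With $h=\ell t$ this gives $K(h,u(t))/h\lesssim J_\ell(t)$, where
\[
J_\ell(t)=\frac1\ell\int_0^{2\ell}\psi(rt)\,dr+(\ell t)^{-1/2}\sup_{t\le s\le2\ell t}\Big\|\int_t^sg\,dW\Big\|_{1/2}.
\]
Choose $b$ with $\theta<b<\min\{a,\frac12\}$. By \eqref{eq:BDG} and \eqref{eq:Hardy}, for $\ell\ge1$,
\[
\|J_\ell\|_{p,L^p_\kappa}\lesssim\Big(\ell^{-a}+\Big(\frac1\ell\int_1^{2\ell}r^{-2a}dr\Big)^{1/2}\Big)\|\psi\|_{p,L^p_\kappa}\lesssim\ell^{-b}\|\psi\|_{p,L^p_\kappa}.
\]
The remaining range contributes at most $C\int_1^\infty\ell^\theta J_\ell(t)\frac{d\ell}\ell$, and Minkowski's inequality concludes the proof.
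\end{proof}

By stopping, both propositions have almost sure versions. If the path norms on the right-hand side are finite a.s., then $u$ belongs a.s.\ to the space on the left.

\section{Stochastic maximal $L^p$-regularity}\label{s:SMR}

\subsection{Definition and initial values}
Let $\delta$ be admissible. Let $A(t,\omega)\in\calL(X_1,X_0)$ and $B(t,\omega)\in\calL(X_1,\gamma(H,X_{1/2}))$ be such that $Ax$ and $Bx$ are progressive for each $x\in X_1$, and
\begin{equation}\label{eq:ABbound}
[A(t)x,B(t)x]_t\le C|x|_t,\qquad x\in X_1,\ t\in(0,T].
\end{equation}
Consider
\begin{equation}\label{eq:lin}
du+Au\,dt=f\,dt+(Bu+g)\,dW,\qquad u(0)=u_0 .
\end{equation}
A \emph{solution on $[0,\tau]$} is a progressive $u\in L^p(\Omega;\cE_\tau)$ which satisfies the integrated form of \eqref{eq:lin} in $X_0$. For $(f,g)\in\cD_\tau$ the integrals exist by \eqref{eq:Dembed}.

\begin{definition}\label{d:SMR}
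We write $(A,B)\in\SMR^\delta_{p,\kappa}(T)$ if \eqref{eq:ABbound} holds and there is a constant $C_{A,B}$ with the following property. For $u_0=0$ and all progressive $(f,g)\in L^p(\Omega;\cD_T)$, problem \eqref{eq:lin} has a solution on $[0,T]$, and for every stopping time $\tau$ every solution on $[0,\tau]$ satisfies
\[
\|u\|_{p,\cE_\tau}\le C_{A,B}\|(f,g)\|_{p,\cD_\tau}.
\]
\end{definition}

For $\delta=0$ this is the class $\SMR_{p,\kappa}(T)$ of \cite[Definition 3.4]{AV}, and we drop the superscript. The nonlinear results of \cite{AV} assume membership of the subclass $\SMR^\bullet_{p,\kappa}(T)$, whose definition includes estimates for time regularity.

\begin{proposition}\label{p:initial}
Let $(A,B)\in\SMR^\delta_{p,\kappa}(T)$. For $u_0\in L^p_{\F_0}(\Omega;Z)$ and progressive $(f,g)\in L^p(\Omega;\cD_T)$, problem \eqref{eq:lin} has a unique solution $\mathscr R(u_0,f,g)$ on $[0,T]$. There is $C_1$ such that every solution on any $[0,\tau]$ lies in $\cC_\tau$ a.s.\ and satisfies
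\begin{align*}
\|u\|_{p,\cE_\tau}&\le C_1\|u_0\|_{p,Z}+C_{A,B}\|(f,g)\|_{p,\cD_\tau},\\
\|u\|_{p,\cC_\tau}&\le C_1\|u_0\|_{p,Z}+C_1\|(f,g)\|_{p,\cD_\tau}.
\end{align*}
\end{proposition}

\begin{proof}
Write $u_0$ as an absolutely convergent series of simple random variables and apply the trace method \cite[Theorem 3.12.2]{BL} to each value. This yields an $\F_0$-measurable function $z$ with $z(0)=u_0$ and
\[
\|z\|_{p,L^p_\kappa(0,T;X_1)}+\|z'\|_{p,L^p_\kappa(0,T;X_0)}\lesssim\|u_0\|_{p,Z}.
\]
Propositions \ref{p:trace} and \ref{p:hardy}, with $g=0$, give $\|z\|_{p,\cE_T}\lesssim\|u_0\|_{p,Z}$. Now $u$ solves \eqref{eq:lin} if and only if $u-z$ solves it with data $(0,f-z'-Az,g+Bz)$. This proves existence, uniqueness and the first estimate. The second follows from the first, \eqref{eq:ABbound} and Proposition \ref{p:trace}.
\end{proof}

\subsection{Operators with stochastic maximal $L^p$-regularity}
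For semigroup generators the new classes impose no new condition. We allow dependence on $\omega$, as is needed for $A(u_0)$.

\begin{theorem}\label{t:semigroup}
Let $A$ be independent of $t$ and $\F_0$-measurable. Suppose that $-A$, with domain $X_1$, generates an analytic semigroup $S$ on $X_0$ with
\[
\|S(t)\|_{\calL(X_0)}+\|S(t)\|_{\calL(X_1)}+t\|S(t)\|_{\calL(X_0,X_1)}\le C,\qquad t\in(0,T],\ \omega\in\Omega .
\]
If $(A,0)\in\SMR_{p,0}(T)$, then $(A,0)\in\SMR^\delta_{p,\kappa}(T)$ for all $\kappa\in[0,p-1)$ and all admissible $\delta$.
\end{theorem}

\begin{proof}
By linearity we may treat $f$ and $g$ separately. Let $u$ be the mild solution with data $(f,g)$ and let $k=\kappa/p$. Let $v$ be the mild solution with data $(t^kf,t^kg)$. By hypothesis, $\|t^{-k}v\|_{p,L^p_\kappa(0,T;X_1)}\lesssim\|(f,g)\|_{p,\cD_T}$. Moreover,
\[
u(t)-t^{-k}v(t)=\int_0^t\big(1-(s/t)^k\big)S(t-s)\big(f(s)\,ds+g(s)\,dW(s)\big).
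\]
We have $1-r^k\le1-r$ on $(0,1)$, and by interpolation
\[
\|S(t-s)g(s)\|_1\lesssim(t-s)^{-1/2-\delta}s^\delta[g(s)]_s .
\]
By \eqref{eq:BDG} and \eqref{eq:Hardy}, the two integrals are bounded in $L^p(\Omega;L^p_\kappa(0,T;X_1))$ by $C\|(f,g)\|_{p,\cD_T}$ provided, respectively, that
\[
\int_0^1r^{-a}dr<\infty,\qquad\int_0^1(1-r)^{1-2\delta}r^{2\delta-2a}dr<\infty .
\]
This covers everything except the $g$-term when $p=2$ and $a-\delta=\frac12$.

In that case $\|S(r)x\|_1\lesssim K(r,x)/r$ gives $\int_0^Tr^{1-2\theta}\|S(r)x\|_1^2dr\lesssim\|x\|_\theta^2$ for $\theta\in(0,1)$. We use this with $\theta=\frac12$ and $\theta=\mu$. For $f=0$, It\^o's isometry gives
\begin{align*}
\E\int_0^T\|u\|_1^2\,t^\kappa dt&\lesssim\E\int_0^T\!\!\int_0^T(s^\kappa+r^\kappa)\|S(r)g(s)\|_1^2\,dr\,ds\\
&\lesssim\E\int_0^T\big(s^\kappa\|g\|_{1/2}^2+\|g\|_\mu^2\big)ds\lesssim\|(0,g)\|_{2,\cD_T}^2 .
\end{align*}

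In all cases the mild solution lies in $L^1(0,T;X_1)$, so it satisfies the integrated equation. Propositions \ref{p:trace} and \ref{p:hardy} give $\|u\|_{p,\cE_T}\lesssim\|(f,g)\|_{p,\cD_T}$. Finally, a solution on $[0,\tau]$ coincides there with the mild solution for the data $\one_{[0,\tau]}(f,g)$, because the difference $w$ solves $w'+Aw=0$, $w(0)=0$ pathwise.
\end{proof}

The hypotheses hold if $X_0$ is isomorphic to a closed subspace of some $L^q$ with $q\in[2,\infty)$, and a shift of $A$ has a bounded $H^\infty$-calculus of angle $<\pi/2$; see \cite{NVW12} and \cite[Theorem 3.7]{AV}.

For general pairs $(A,B)$ we use a scale of spaces. Let $\Lambda$ be an invertible sectorial operator on $X_0$ of angle $<\pi/2$, with domain $X_1$ and bounded imaginary powers. Let $X_{-\delta}$ be the completion of $X_0$ under $\|\Lambda^{-\delta}\cdot\|_0$. Then $(X_\theta)_{-\delta\le\theta\le1}$ is a complex interpolation scale on which $S(t)=e^{-t\Lambda}$ acts analytically \cite[Appendix A]{AV}.

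\begin{theorem}\label{t:twolevel}
Let $\Lambda$ be as above. Let $\delta>0$ be admissible with $\kappa_0:=\kappa-p\delta\ge0$. Suppose that $(A,B)\in\SMR_{p,0}(T)$ for the couple $(X_0,X_1)$, and that $(A,B)$ extends to a pair in $\SMR_{p,\kappa_0}(T)$ for the couple $(X_{-\delta},X_{1-\delta})$. Then $(A,B)\in\SMR^\delta_{p,\kappa}(T)$.
\end{theorem}

\begin{proof}
The bound \eqref{eq:ABbound} is clear. Let $(f,g)\in L^p(\Omega;\cD_T)$ be progressive.

\emph{Step 1: A solution on the lower level.} Let $z_0(t)=\int_0^tS(t-s)f(s)\,ds$. Then
\[
t^{-\delta}\|z_0(t)\|_{1-\delta}\lesssim\int_0^1(1-r)^{\delta-1}\|f(rt)\|_0\,dr,
\]
so $\|z_0\|_{L^p_{\kappa_0}(0,T;X_{1-\delta})}\lesssim\|f\|_{L^p_\kappa(0,T;X_0)}$ by \eqref{eq:Hardy}. Add to $z_0$ the lower-level solution with data $((\Lambda-A)z_0,\,g+Bz_0)$. The sum $u$ solves \eqref{eq:lin} in $X_{-\delta}$ with $u(0)=0$, and
\begin{equation}\label{eq:low}
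\|t^{-\delta}u\|_{p,L^p_\kappa(0,T;X_{1-\delta})}\lesssim\|(f,g)\|_{p,\cD_T}.
\end{equation}

\emph{Step 2: Regularity on the upper level.} Put $z(t)=S(t)u(t)$ and $w=u-z$. By the product rule, $dw+Aw\,dt=f_1\,dt+(Bw+g_1)\,dW$ on $(0,T]$, where
\[
f_1=(I-S)f+SAu+(\Lambda-A)z,\qquad g_1=(I-S)g-SBu+Bz .
\]
We have $\|S(t)\|_{\calL(X_\theta,X_{\theta+\delta})}\lesssim t^{-\delta}$ and $\|(I-S(t))x\|_0\lesssim t^{1-\delta}\|x\|_{1-\delta}$. Therefore
\begin{equation}\label{eq:zw}
\|z\|_1+t^{-1}\|w\|_0+\|f_1\|_0+\|g_1\|_{1/2}\lesssim\|f\|_0+\|g\|_{1/2}+t^{-\delta}\|u\|_{1-\delta}.
\end{equation}
Let $k=\kappa/p$. The process $v=t^kw$ tends to $0$ in $X_{-\delta}$ as $t\downarrow0$. It is a lower-level solution of \eqref{eq:lin} with data $(t^kf_1+kt^{k-1}w,\ t^kg_1)$. By \eqref{eq:low} and \eqref{eq:zw}, these data belong to the unweighted spaces of the upper level. So there is a solution $\tilde v\in L^p(\Omega\times(0,T);X_1)$ with the same data. As $\kappa_0\ge0$, it is also a lower-level solution, and hence $\tilde v=v$. Since $u=t^{-k}v+z$, we obtain $\|u\|_{p,\cE_T}\lesssim\|(f,g)\|_{p,\cD_T}$.

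\emph{Step 3: Stopping times.} By uniqueness on the lower level, a solution on $[0,\tau]$ agrees there with the solution constructed for the data $\one_{[0,\tau]}(f,g)$.
\end{proof}

\section{Local existence results}\label{s:local}

We consider the general equation
\begin{equation}\label{eq:gen}
du=\sF(t,u)\,dt+\sG(t,u)\,dW,\qquad u(0)=u_0 .
\end{equation}
The maps $\sF$ and $\sG$ are defined on $(0,T]\times\Omega\times X_1$ and take values in $X_0$ and $\gamma(H,X_{1/2})$, respectively. They are progressive in $(t,\omega)$ and continuous in $x\in X_1$.

\subsection{Solutions and assumptions on the nonlinearities}

\begin{definition}\label{d:sol}
A progressive process $u$ is a \emph{strong solution on $[0,\tau]$} if a.s.\ $u(0)=u_0$,
\begin{gather*}
u\in L^p_\kappa(0,\tau;X_1)\cap\cC_\tau,\\
\sF(\cdot,u)\in L^p_\kappa(0,\tau;X_0),\qquad\sG(\cdot,u)\in L^p_\kappa(0,\tau;\gamma(H,X_{1/2})),
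\end{gather*}
and \eqref{eq:gen} holds on $(0,\tau]$.

A pair $(u,\sigma)$ is a \emph{local solution} if there are stopping times $\sigma_n\uparrow\sigma$, called a localizing sequence, such that $u$ agrees on $[0,\sigma_n)$ with a strong solution on $[0,\sigma_n]$. It is \emph{unique} if it agrees with every local solution on their common interval. It is \emph{maximal} if it is unique and extends every unique local solution.
\end{definition}

For the weights allowed in \cite{AV}, these are the notions of \cite[Definitions 4.3 and 4.4]{AV}. They do not involve $\delta$.

\begin{assumption}\label{a:H}
Let $u_0\in L^0_{\F_0}(\Omega;Z)$ and $\Gamma\in\F_0$. We say that $(\mathbf H)$ \emph{holds on $\Gamma$} if $u_0$ is bounded on $\Gamma$ and there exist
\begin{itemize}
\item an admissible $\delta$ and a pair $(A,B)\in\SMR^\delta_{p,\kappa}(T)$,
\item constants $r,C>0$ and $L\ge0$ with $LC_{A,B}<1$,
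\item a progressive $\phi\ge0$ with $\phi\in L^p_\kappa(0,T)$ a.s.,
\end{itemize}
such that $N(t,x):=(\sF(t,x)+A(t)x,\ \sG(t,x)-B(t)x)$ satisfies
\begin{align}
[N(t,x)]_t&\le C(\phi(t)+|x|_t),\label{eq:H1}\\
[N(t,x)-N(t,y)]_t&\le L|x-y|_t+C(\phi(t)+|x|_t+|y|_t)\|x-y\|_Z\label{eq:H2}
\end{align}
a.s.\ on $\Gamma$, for all $t\in(0,T]$ and all $x,y\in X_1$ within distance $r$ of $u_0$ in $Z$.
\end{assumption}

\subsection{Statement of the main results}

\begin{theorem}\label{t:main}
Let $\kappa\in[0,p-1)$ and $u_0\in L^0_{\F_0}(\Omega;Z)$. Suppose that $\Omega$ is a countable union of sets in $\F_0$ on each of which $(\mathbf H)$ holds.
\begin{enumerate}[\rm(1)]
\item {\rm(Existence and uniqueness)} Problem \eqref{eq:gen} has a maximal local solution $(u,\sigma)$, and $\sigma>0$ a.s.
\item {\rm(Regularity)} Almost surely $u\in C([0,\sigma);Z)\cap C((0,\sigma);(X_0,X_1)_{1-1/p,p})$. For every localizing sequence and every $0\le\theta<\min\{a,\frac12\}$, we have $t^{-\theta}u\in L^p_\kappa(0,\sigma_n;X_{1-\theta})$ a.s.
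\item {\rm(Continuous dependence)} Let $(\mathbf H)$ hold on $\Gamma$. There are a constant $C'$ and a stopping time $\tau_0\le\sigma$, positive on $\Gamma$, with the following property. For every $v_0\in L^0_{\F_0}(\Omega;Z)$ there are a maximal local solution $(v,\varrho)$ with initial value $v_0$ and a stopping time $\tau\le\tau_0\wedge\varrho$, positive on $\Gamma\cap\{\|v_0-u_0\|_Z<r/2\}$, such that
\[
\P(\tau<\tau_0)+\E\,\one_\Gamma\Big(\|u-v\|_{\cE_\tau}^p+\sup_{t<\tau}\|u(t)-v(t)\|_Z^p\Big)\le C'\,\E\,\one_\Gamma\|u_0-v_0\|_Z^p .
\]
\item {\rm(Localization)} For $v_0$ and $(v,\varrho)$ as in {\rm(3)}, we have $\varrho=\sigma$ and $v=u$ a.s.\ on $\{v_0=u_0\}$.
\end{enumerate}
\end{theorem}

The single inequality \eqref{eq:H2} covers the quasilinear terms and all the semilinear terms of \cite{AV}. To state this, let $\theta\in(\mu,1]$. Call a map $N:(0,T]\times\Omega\times X_1\to Y$ \emph{$\theta$-critical in $Y$, with constants $L_n$,} if for $\|x\|_Z,\|y\|_Z\le n$, uniformly in $(t,\omega)$,
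\begin{equation}\label{eq:crit}
\begin{aligned}
\|N(x)-N(y)\|_Y\le{}&L_n\|x-y\|_\theta+C_n\|x-y\|_Z\\
&+C_n\sum_j\big(1+\|x\|_{\varphi_j}^{\rho_j}+\|y\|_{\varphi_j}^{\rho_j}\big)\|x-y\|_{\beta_j}.
\end{aligned}
\end{equation}
Here the sum is finite, $\rho_j\ge0$, $\beta_j\in(\mu,\theta)$, $\varphi_j\in(\mu,\theta]$ and $\rho_j(\varphi_j-\mu)+\beta_j\le\theta$.

\begin{corollary}[Quasilinear equations]\label{c:quasi}
Let $\delta$ be admissible and $u_0\in L^0_{\F_0}(\Omega;Z)$. Suppose that the coefficients of \eqref{eq:QSEE} are progressive in $(t,\omega)$ and that the following hold for both $\eta=0$ and $\eta=\delta$.
\begin{enumerate}[\rm(a)]
\item The maps $A:Z\to\calL(X_1,X_0)$ and $B:Z\to\calL(X_{1-\eta},\gamma(H,X_{1/2-\eta}))$ are bounded and Lipschitz on bounded sets, uniformly in $(t,\omega)$.
\item $F$ is $1$-critical in $X_0$ and $G$ is $(1-\eta)$-critical in $\gamma(H,X_{1/2-\eta})$, with constants $L_n$. Moreover $(F(\cdot,0),G(\cdot,0))\in\cD_T$ a.s.
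\item For each $n\geq1$ there is $u_{0,n}\in L^\infty_{\F_0}(\Omega;Z)$, equal to $u_0$ on $\{\|u_0\|_Z\le n\}$, such that $(A_n,B_n):=(A(\cdot,u_{0,n}),B(\cdot,u_{0,n}))\in\SMR^\delta_{p,\kappa}(T)$ and $2L_nC_{A_n,B_n}<1$.
\end{enumerate}
Then Theorem \ref{t:main} applies to \eqref{eq:QSEE}.
\end{corollary}

\begin{remark}
The hypotheses of \cite[Theorems 4.5 and 4.7]{AV} imply those of Corollary \ref{c:quasi} with $\delta=0$, the inhomogeneities being absorbed into $F$ and $G$. If the linear part belongs to $\SMR^\bullet_{p,\kappa}(T)$, the fractional time regularity stated there follows by applying the linear estimate to the stopped equation. As in Step 4 of the proof of \cite[Theorem 4.5]{AV}, the Lipschitz estimate in (3) holds up to stopping times produced by the construction.
\end{remark}

\subsection{A truncation lemma}
Let $(\mathbf H)$ hold on $\Gamma$. For a path $v\in\cE_T\cap\cC_T$ put
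\[
P_v(t)=\big\|\phi(s)+|v(s)|_s\big\|_{L^p_\kappa(0,t)},\qquad Q_v(t)=\sup_{s\le t}\|v(s)-u_0\|_Z .
\]
Let $\lambda,\ell>0$ and define
\[
\xi_1(s)=\min\{1,\ell^{-1}\log^+(\lambda/s)\},\qquad \xi_2(s)=\min\{1,(2-2s/r)^+\}.
\]
The truncated nonlinearity is
\[
\widetilde N(v)=\Theta_v\,N(\cdot,v),\qquad \Theta_v=\one_\Gamma\min\{\xi_1(P_v),\xi_2(Q_v)\}.
\]
The logarithm in $\xi_1$ prevents the truncation from noticeably increasing the constant $L$.

\begin{lemma}\label{l:trunc}
Almost surely, for all $t\le T$ and $v,w\in\cE_t\cap\cC_t$, we have $\|\widetilde N(v)\|_{\cD_t}\le C\lambda$ and
\[
\|\widetilde N(v)-\widetilde N(w)\|_{\cD_t}\le\Big(L+\frac{2C(1+p\ell)^{1/p}}\ell\Big)\|v-w\|_{\cE_t}+C\lambda\Big(2+\frac4r\Big)\|v-w\|_{\cC_t}.
\]
\end{lemma}

\begin{proof}
Where $\Theta_v>0$ we have $P_v<\lambda$ and $Q_v<r$. So the first bound follows from \eqref{eq:H1}. Write
\begin{align*}
\widetilde N(v)-\widetilde N(w)={}&(\Theta_v\wedge\Theta_w)(N(v)-N(w))\\
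&+(\Theta_v-\Theta_w)^+N(v)-(\Theta_w-\Theta_v)^+N(w).
\end{align*}
By \eqref{eq:H2}, the first term has norm at most $L\|v-w\|_{\cE_t}+2C\lambda\|v-w\|_{\cC_t}$. The function $\xi_1$ is nonincreasing and $|\xi_1'(s)|\le(\ell\max\{s,\lambda e^{-\ell}\})^{-1}$. Hence
\[
(\Theta_v-\Theta_w)^+\le\one_{\{\Theta_v>0\}}\Big(\frac{\|v-w\|_{\cE_t}}{\ell\max\{P_v,\lambda e^{-\ell}\}}+\frac2r\|v-w\|_{\cC_t}\Big).
\]
The substitution $y=P_v(s)^p$ gives
\[
\int_0^t\one_{\{P_v<\lambda\}}\frac{(\phi+|v|_s)^p}{\max\{P_v,\lambda e^{-\ell}\}^p}\,s^\kappa ds\le\int_0^{\lambda^p}\frac{dy}{\max\{y,\lambda^pe^{-p\ell}\}}=1+p\ell .
\]
By \eqref{eq:H1}, the second term therefore has norm at most
\[
C\ell^{-1}(1+p\ell)^{1/p}\|v-w\|_{\cE_t}+2C\lambda r^{-1}\|v-w\|_{\cC_t}.
\]
The third term is symmetric.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: Maximal solutions and {\rm(4)}.} This step follows \cite{AV} and does not use $(\mathbf H)$. Let $v_0\in L^0_{\F_0}(\Omega;Z)$. Call a stopping time $\tau$ \emph{good for $v_0$} if there is a strong solution on $[0,\tau]$ with initial value $v_0$ which agrees with every other one on their common interval. The time $0$ is good. If $\tau_1,\tau_2$ are good, with solutions $v_1,v_2$, then
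\[
v_1(\cdot\wedge\tau_1)+v_2(\cdot\wedge\tau_2)-v_1(\cdot\wedge\tau_1\wedge\tau_2)
\]
shows that $\tau_1\vee\tau_2$ is good. So the essential supremum $\varrho$ of the good times is the limit of an increasing sequence of good times \cite[Theorem A.3]{KS}. The corresponding solutions define a unique local solution $(v,\varrho)$. It is maximal, since a localizing sequence of any unique local solution consists of good times.

Let $\Gamma'=\{u_0=v_0\}\in\F_0$. Restricting a strong solution to $\Gamma'$, and giving it lifetime zero elsewhere, turns a solution for either initial value into one for the other. So if $\tau$ is good for one of them, then $\one_{\Gamma'}\tau$ is good for the other. This proves (4).

\emph{Step 2: The truncated problem.} Let $(\mathbf H)$ hold on $\Gamma$ and let $C_1$ be as in Proposition \ref{p:initial}. Choose $L'>L$ and $\varepsilon>0$ with $\alpha:=(C_{A,B}+\varepsilon C_1)L'<1$. Put
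\[
\nnn v\nnn_\tau=\|v\|_{p,\cE_\tau}+\varepsilon\|v\|_{p,\cC_\tau}.
\]
Take $\ell$ large and then $\lambda$ small. By Lemma \ref{l:trunc}, for all stopping times $\tau$,
\begin{equation}\label{eq:Lip}
\|\widetilde N(v)-\widetilde N(w)\|_{p,\cD_\tau}\le L'\nnn v-w\nnn_\tau .
\end{equation}
Suppose that $\one_\Gamma v_0\in L^p_{\F_0}(\Omega;Z)$. By Proposition \ref{p:initial}, the map $v\mapsto\mathscr R(\one_\Gamma v_0,\widetilde N(v))$ is an $\alpha$-contraction for $\nnn\cdot\nnn_T$ on the progressive elements of $L^p(\Omega;\cE_T\cap\cC_T)$. Let $\tilde v$ be its fixed point, and let $\tilde u$ be the one for $u_0$. The same estimates give
\begin{equation}\label{eq:dep}
(1-\alpha)\nnn\tilde u-\tilde v\nnn_T\le(1+\varepsilon)C_1\|\one_\Gamma(u_0-v_0)\|_{p,Z}.
\end{equation}

\emph{Step 3: Existence.} Let
\[
\tau_v=\one_\Gamma\big(\inf\{t:P_{\tilde v}(t)\ge\lambda e^{-\ell}\text{ or }Q_{\tilde v}(t)\ge r/2\}\wedge T\big).
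\]
The processes $P_{\tilde v}$ and $Q_{\tilde v}$ are continuous and adapted. Hence $\tau_v$ is a stopping time, and it is positive on $\Gamma\cap\{\|v_0-u_0\|_Z<r/2\}$. On $(0,\tau_v]$ we have $\Theta_{\tilde v}=1$. Therefore $\tilde v$, redefined to be $v_0$ off $\Gamma$, is a strong solution of \eqref{eq:gen} on $[0,\tau_v]$.

\emph{Step 4: The time $\tau_v$ is good.} Let $w$ be a strong solution on $[0,\tau']$ with initial value $v_0$. Proposition \ref{p:hardy} with $\theta=\delta$ shows that $w\in\cE_{\tau'}$ a.s. Define $\tau_w\le\tau'$ like $\tau_v$, with $w$ and $\tau'$ in place of $\tilde v$ and $T$. Let $\zeta=\tau_v\wedge\tau_w$.

On $(0,\zeta]$ we have $\Theta_w=1$, so $(\sF(\cdot,w),\sG(\cdot,w))\in\cD_\zeta$ by \eqref{eq:ABbound} and \eqref{eq:H1}. By \eqref{eq:Dembed} we can let $s\downarrow0$ in the integral identity for $w$. Thus $\one_\Gamma w$ solves \eqref{eq:lin} on $[0,\zeta]$ with data $(\one_\Gamma v_0,\widetilde N(w))$, and $\nnn\one_\Gamma w\nnn_\zeta<\infty$ by the definition of $\tau_w$. Proposition \ref{p:initial} and \eqref{eq:Lip} give
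\[
\nnn\one_\Gamma w-\tilde v\nnn_\zeta\le\alpha\nnn\one_\Gamma w-\tilde v\nnn_\zeta .
\]
So $w=\tilde v$ on $[0,\zeta]$, a.s.\ on $\Gamma$. In particular $\tau_w<\tau_v\wedge\tau'$ is impossible, and $\zeta=\tau_v\wedge\tau'$. Hence $\tau_v$ is good.

Taking $v_0=u_0$ we find $\sigma>0$ a.s.\ on $\Gamma$. Countably many such sets cover $\Omega$, so (1) follows.

\emph{Step 5: Proof of {\rm(3)}.} Let
\[
\tau_0=\one_\Gamma\big(\inf\{t:P_{\tilde u}(t)\ge\lambda e^{-\ell}/2\text{ or }Q_{\tilde u}(t)\ge r/4\}\wedge T\big).
\]
Assume first that $\one_\Gamma v_0\in L^p(\Omega;Z)$, and let $\tau=\tau_0\wedge\tau_v$. By Step 4, $u=\tilde u$ and $v=\tilde v$ on $[0,\tau)$. On $\{\tau<\tau_0\}$ we have
\[
\|\tilde u-\tilde v\|_{\cE_T}+\|\tilde u-\tilde v\|_{\cC_T}\ge\min\{\lambda e^{-\ell}/2,\ r/4\}.
\]
The estimate follows from \eqref{eq:dep} and Chebyshev's inequality. If $\one_\Gamma v_0\notin L^p(\Omega;Z)$, the estimate is trivial. In that case we obtain $\tau$ by replacing $v_0$ with $u_0$ on $\{\|v_0-u_0\|_Z\ge r/2\}$ and using (4).

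\emph{Step 6: Proof of {\rm(2)}.} The weighted integrability is Proposition \ref{p:hardy}. For the continuity, apply Proposition \ref{p:trace} with $\kappa=\delta=0$ to $\chi u$ on $[0,\sigma_n]$, where $\chi$ is any smooth function of time vanishing near zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:quasi}]
Consider one term of the sum in \eqref{eq:crit}, and let $\vartheta=\frac{\beta_j-\mu}{\theta-\mu}\in(0,1)$. The condition on $\rho_j$ says that $\rho_j\frac{\varphi_j-\mu}{\theta-\mu}\le1-\vartheta$. By \eqref{eq:interp}, on the ball of radius $n$ in $Z$ this term is at most a constant times
\[
\big((1+\|x\|_\theta+\|y\|_\theta)\|x-y\|_Z\big)^{1-\vartheta}\|x-y\|_\theta^\vartheta .
\]
By Young's inequality, for every $\varepsilon>0$,
\begin{equation}\label{eq:tame}
\|N(x)-N(y)\|_Y\le(L_n+\varepsilon)\|x-y\|_\theta+C_{n,\varepsilon}(1+\|x\|_\theta+\|y\|_\theta)\|x-y\|_Z .
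\end{equation}

Now work on $\Gamma_n=\{\|u_0\|_Z\le n-1\}$ with the pair $(A_n,B_n)$ and $r\le1$. For $x,y$ within distance $r$ of $u_0$ in $Z$, the identity
\begin{align*}
&(A(u_0)-A(x))x-(A(u_0)-A(y))y\\
&\qquad=(A(u_0)-A(x))(x-y)+(A(y)-A(x))y
\end{align*}
bounds the left-hand side in $X_0$ by $C_n(r\|x-y\|_1+\|y\|_1\|x-y\|_Z)$. The same holds for $B$ on both levels. Multiply the estimates on level $\eta$ by $t^{-\eta}$. Together with \eqref{eq:tame} they give \eqref{eq:H2} with
\[
L=2L_n+2\varepsilon+2C_nr,\qquad\phi(t)=1+t^{-\delta}+[F(t,0),G(t,0)]_t .
\]
Here $\phi\in L^p_\kappa(0,T)$ because $\delta<a$. For small $\varepsilon$ and $r$ we have $LC_{A_n,B_n}<1$. The bound \eqref{eq:H1} follows from (a) and from \eqref{eq:tame} with $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:intro}{\rm(1)}]
Let $\delta=\frac12-\nu$. Then $a-\delta=\nu+\frac12-\mu$, so $\delta$ is admissible. Apply Theorem \ref{t:semigroup} and Corollary \ref{c:quasi} with $L_n=0$.
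\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{t:intro}{\rm(2)}]
Let $X_0=\ell^2(\mathbb N_0)$ and $Ae_k=4^ke_k$. This operator has stochastic maximal $L^p$-regularity for every $p\ge2$. By \cite[Theorem 5.6.1]{BL}, $Z=\{x:(4^{\mu k}x_k)_k\in\ell^p\}$.

Let $b=\nu+\frac12-\mu$. Either $b>\frac12$, or $b=\frac12$ and $p>2$. In both cases there are $\rho>0$ and a positive sequence $c\in\ell^p$ with
\[
\sum_{k\ge1}c_k^{2+2\rho}4^{(2b-1)k}=\infty .
\]
In the first case take $\rho=1$ and $c_k=1/k$. In the second take $2+2\rho<p$ and $c_k=k^{-1/(2+2\rho)}$. Put $\beta=\mu+b/(1+\rho)$, $H=\R$, $F=0$ and
\[
G(x)=\|x-x_0e_0\|_\beta^{1+\rho}\,e_0,\qquad u_0=\sum_{k\ge1}c_k4^{-\mu k}e_k\in Z .
\]
Since $\rho(\beta-\mu)+\beta=\nu+\frac12\le1$, the map $G$ satisfies both hypotheses.

Let $u$ be a strong solution on $[0,\tau]$. Its coordinates with $k\ge1$ are those of $e^{-tA}u_0$. Hence $G(u(t))=\psi(t)e_0$ with the deterministic function $\psi(t)=\|e^{-tA}u_0\|_\beta^{1+\rho}$. On $(4^{-k-1},4^{-k})$ we have $\psi\gtrsim c_k^{1+\rho}4^{bk}$, so $\int_0^t\psi^2ds=\infty$ for all $t>0$.

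Fix $t>0$. The equation for the zeroth coordinate shows that the variables $\int_{1/j}^t\psi\,dW$ converge as $j\to\infty$, a.s.\ on $\{\tau\ge t\}$. They are Gaussian with variances tending to infinity, so they are a.s.\ unbounded. Thus $\P(\tau\ge t)=0$, and $\tau=0$ a.s.
\end{proof}

The need for a second condition on the noise is not peculiar to this example. For $\mu<\frac12$, every solution of every equation has its stochastic integral in the trace space.

\begin{proposition}
Let $\kappa>\frac p2-1$ and let $u$ be a strong solution of \eqref{eq:gen} on $[0,\tau]$. Then $M=u-u_0-\int_0^\cdot\sF(s,u)\,ds$ is a.s.\ bounded in $Z$ on $[0,\tau]$.
\end{proposition}

\begin{proof}
Put $g=\sG(\cdot,u)$ and $\psi=\one_{[0,\tau]}(\|u\|_1+\|\sF(\cdot,u)\|_0)$. By stopping we may assume that all norms in Definition \ref{d:sol} are bounded on $\Omega$. For $t\le2h$ use the definition of $M(t)$. For $t>2h$ write $M(t)=M(s)+\int_s^tg\,dW$ and average over $s\in(h,2h)$. In both cases
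\[
K(h,M(t))\lesssim K(h,u(t))+K(h,u_0)+\int_0^{2h}\psi\,ds+h^{1/2}\sup_{s\ge h}\Big\|\int_h^sg\,dW\Big\|_{1/2}.
\]
After multiplication by $h^{-\mu}$, the last two terms lie in $L^p(\Omega\times\R_+,\P\otimes\frac{dh}h)$. This follows from \eqref{eq:BDG} and \eqref{eq:Hardy}, since $\frac12<a<1$.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{Allen--Cahn and Cahn--Hilliard equations}
Let $d\ge2$ and let $\Dom\subseteq\R^d$ be a bounded $C^2$-domain. We denote by ${}_DH^{s,q}$ and ${}_DB^s_{q,p}$ the scales of the Dirichlet Laplacian, see \cite[Example A.4]{AV}. Consider
\begin{equation}\label{eq:AC}
du=(\Delta u+V(u))\,dt+\sum_{n\ge1}\big(b_n\cdot\nabla u+g_n(u)\big)dw^n,\qquad u|_{\partial\Dom}=0,
\end{equation}
where $(w^n)$ are independent Brownian motions, $g:\R\to\ell^2$, and
\begin{align*}
|V(y)-V(y')|&\lesssim(1+|y|^2+|y'|^2)|y-y'|,\\
\|g(y)-g(y')\|_{\ell^2}&\lesssim(1+|y|+|y'|)|y-y'| .
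\end{align*}
The critical spaces ${}_DB^{d/q-1}_{q,p}$ are reached in \cite[Theorem 7.4]{AV} for $q<\frac{3d}2$.

\begin{theorem}\label{t:AC}
Let $q\in(d,2d)$ and $p\in(2,\infty)$. If the norm of $b$ in $W^{1,\infty}(\Dom;\ell^2)$ is small enough, then the conclusions of Theorem \ref{t:main} hold for \eqref{eq:AC} with $X_1={}_DH^{1,q}$ and every $u_0\in L^0_{\F_0}(\Omega;{}_DB^{d/q-1}_{q,p})$.
\end{theorem}

\begin{proof}
Let $X_0={}_DH^{-1,q}$, so that $X_\theta={}_DH^{2\theta-1,q}$. Choose $\kappa$ such that $\mu=\frac d{2q}\in(\frac14,\frac12)$. Then $Z={}_DB^{d/q-1}_{q,p}$, and any $\delta\in(\frac12-\mu,\mu)$ is admissible. The operator $-\Delta$ has a bounded $H^\infty$-calculus on $X_0$ of angle $<\pi/2$, so Theorem \ref{t:semigroup} applies. We check the remaining hypotheses of Corollary \ref{c:quasi} by Sobolev embedding and H\"older's inequality.

For $V$, let $\frac dr=1+2\mu$ and $\beta=\frac{1+2\mu}3$. Then $r>1$, $L^r\hookrightarrow X_0$, $X_\beta\hookrightarrow L^{3r}$ and $2(\beta-\mu)+\beta=1$. So $V$ has order $1$ in $X_0$.

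For $g$ and $\eta\in\{0,\delta\}$, let $\frac dr=2\eta+2\mu$ and $\beta=\frac{1-\eta+\mu}2$. Then $r>1$, $L^r\hookrightarrow X_{1/2-\eta}$, $X_\beta\hookrightarrow L^{2r}$ and $(\beta-\mu)+\beta=1-\eta$. Since $\gamma(\ell^2,L^r)=L^r(\ell^2)$, the map $g$ has order $1-\eta$ in $\gamma(\ell^2,X_{1/2-\eta})$.

By \cite[Lemma 5.19]{AV}, the gradient term maps $X_{1-\eta}$ into $\gamma(\ell^2,X_{1/2-\eta})$ with norm $\lesssim\|b\|_{W^{1,\infty}(\Dom;\ell^2)}$. We include it in $G$, where it contributes a small constant $L_n$.
\end{proof}

For the converse, let $m\in\{1,2\}$ and consider
\begin{equation}\label{eq:model}
du=-\big((-\Delta)^mu+(-\Delta)^{m-1}(u^3-u)\big)dt+|u|^{m+1}dw .
\end{equation}
For $m=1$ this is a case of \eqref{eq:AC}. For $m=2$ it is a Cahn--Hilliard equation of the class in \cite[Section 7.3]{AV}. When $d=3$, the latter is solved in \cite[Example 7.11]{AV} for critical data of smoothness down to, but not including, $-\frac23$.

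A \emph{distributional solution on $[0,\tau]$} is a progressive $u$ with
\[
u\in L^3(0,\tau;L^3_{\rm loc}(\Dom))\cap L^{2m+2}(0,\tau;L^{m+1}_{\rm loc}(\Dom))\quad\text{a.s.}
\]
which satisfies the integrated form of \eqref{eq:model}, tested with any function in $C^\infty_c(\Dom)$, for a.e.\ $t<\tau$. The two conditions say that the drift is locally integrable and that the It\^o integrals exist. No boundary condition is imposed. The solutions from Theorem \ref{t:AC} and from \cite[Theorem 7.10]{AV} are of this kind, since there the nonlinearities are estimated through Lebesgue spaces.

\begin{theorem}\label{t:nonex}
Let $m\in\{1,2\}$ and $s_*=\frac m{m+1}$. There is a deterministic compactly supported $u_0$ for which every distributional solution of \eqref{eq:model} has $\tau=0$ a.s., and which belongs to $B^s_{q,p}$ for all $s\in(-1,-s_*)$ and $p,q\in(1,\infty)$. Here the Besov spaces may be those of the Dirichlet or of the Neumann scale.
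\end{theorem}

\begin{proof}
Fix a nonzero real $\chi\in C_c^\infty(\Dom)$ with support $D$. Put
\[
\zeta_N(x)=\chi(x)\cos(Nx_1),\qquad u_0=\sum_{k\ge1}2^{ks_*}\zeta_{2^k}.
\]
We have $\|\zeta_N\|_{L^q}\lesssim1$, and $|\langle\zeta_N,v\rangle|\lesssim N^{-1}\|v\|_{W^{1,q'}}$ by integration by parts. Interpolation gives $\|\zeta_N\|_{B^s_{q,p}}\lesssim N^s$ for $s\in(-1,0)$, so the series converges in the stated spaces. Integration by parts also gives $|\langle\zeta_{2^j},\zeta_{2^k}\rangle|\lesssim2^{-\max\{j,k\}}$ for $j\ne k$. Hence
\begin{equation}\label{eq:lim}
2^{-ks_*}\langle u_0,\zeta_{2^k}\rangle\to\frac12\int\chi^2dx>0 .
\end{equation}

Let $u$ be a distributional solution and $t_N=N^{-2m}$. Test the equation with $\zeta_N$ and average over $t\in(0,t_N)$. On $\{\tau>t_N\}$ this gives
\begin{align*}
|\langle u_0,\zeta_N\rangle|\lesssim{}&N^{2m}\int_0^{t_N}\|u\|_{L^1(D)}dt+N^{2m-2}\int_0^{t_N}\|u\|^3_{L^3(D)}dt\\
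&+\sup_{t\le t_N}\Big|\int_0^t\one_{[0,\tau]}\langle|u|^{m+1},\zeta_N\rangle\,dw\Big| .
\end{align*}
By H\"older's inequality the first term is $\lesssim N^{s_*}\|u\|_{L^{2m+2}(0,t_N;L^{m+1}(D))}=o(N^{s_*})$. The second tends to zero. This is clear for $m=1$, and for $m=2$ it is at most $\|u\|^3_{L^6(0,t_N;L^3(D))}$. The third tends to zero in probability, because its quadratic variation tends to zero a.s. Thus $\one_{\{\tau>0\}}N^{-s_*}\langle u_0,\zeta_N\rangle\to0$ in probability. By \eqref{eq:lim}, $\P(\tau>0)=0$.
\end{proof}

So for the classes of equations in \cite{AV}, the thresholds are $-\frac12$ for Allen--Cahn and $-\frac23$ for Cahn--Hilliard with $d=3$ and cubic growth. We do not treat data whose smoothness equals the threshold.

\subsection{Navier--Stokes equations with transport noise}
Finally we give an example where $B$ is not small. On $\mathbb T^d$, $d\ge2$, let $\mathrm P$ be the Helmholtz projection, and let $\mathbb H^{s,q}$ and $\mathbb B^s_{q,p}$ be the spaces of divergence-free fields. Consider
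\begin{equation}\label{eq:NS}
du=\big(\Delta u-\mathrm P\operatorname{div}(u\otimes u)\big)dt+\sum_{n\ge1}\mathrm P[(b_n\cdot\nabla)u]\,dw^n .
\end{equation}
Suppose that $b$ is progressive and uniformly bounded in $C^\gamma(\mathbb T^d;\ell^2)$ for some $\gamma\in(0,1)$. Suppose also that $\frac12\sum_n(b_n\cdot\xi)^2\le(1-\varepsilon)|\xi|^2$ for some $\varepsilon>0$ and all $\xi\in\R^d$. By \cite[Theorem 3.2]{AVNS}, the linear part of \eqref{eq:NS} then belongs to $\SMR_{p,\kappa_0}(T)$ for the couple $(\mathbb H^{-1-s,q},\mathbb H^{1-s,q})$ whenever $s\in[0,\gamma)$, $q\in[2,\infty)$, $p\in(2,\infty)$ and $\kappa_0\in[0,\frac p2-1)$. The local theory in \cite{AVNS} requires $q<2d$.

\begin{corollary}
Let $q\in(d,\infty)$, $\gamma>1-\frac dq$ and $p\in(2,\infty)$. Then the conclusions of Theorem \ref{t:main} hold for \eqref{eq:NS} with $X_1=\mathbb H^{1,q}$ and every $u_0\in L^0_{\F_0}(\Omega;\mathbb B^{d/q-1}_{q,p})$.
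\end{corollary}

\begin{proof}
Let $X_0=\mathbb H^{-1,q}$ and $\mu=\frac d{2q}$. Choose $\delta$ slightly larger than $\frac12-\mu$, so that $2\delta<\gamma$ and $\kappa-p\delta\in[0,\frac p2-1)$. Theorem \ref{t:twolevel}, with $\Lambda=1-\Delta$, shows that the linear part belongs to $\SMR^\delta_{p,\kappa}(T)$. For $\beta=\frac{1+\mu}2$ we have $X_\beta\hookrightarrow L^{2q}$ and $(\beta-\mu)+\beta=1$. So the convection term has order $1$ in $X_0$, and Corollary \ref{c:quasi} applies.
\end{proof}

\end{document}
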